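\documentclass[twocolumn,prd,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp Limits on Gravitationally Induced Entanglement in Multi-Arm Interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement that gravity generates between two interfering masses depends on where the interferometer arms are placed. A recent comparison of five two-arm layouts favored parallel arms. We optimize over all layouts, with any number of arms, at a given closest distance $d$. Let $g=Gm_1m_2/(\hbar d)$. We prove that with two arms the logarithmic negativity grows at a rate of at most $g$, and that more arms do better. Across a planar shield, the optimal rate with $N$ arms is exactly $2(1-1/N)g$. The optimal rate of Bell-pair production across such a shield is exactly $1.2919\ldots g$, compared with $0.9561\ldots g$ for two arms. This also gives the near-contact limit of the entangling capacity of two balls, which was open. Interleaving the arms raises the optimal negativity rate to $2.332\ldots g$ for a stack of parallel shields, and above $2.78g$ without shields. No geometry exceeds $2g/\mathscr C=3.697\ldots g$, where $\mathscr C$ is the H\"ormander--Bernhardsson constant. This bound is sharp when arms may come closer than $d$ but the force is trusted only beyond $d$. Half of each optimal negativity rate is the exact threshold for worst-case local scattering. At standard parameters, an explicit six-arm device doubles the negativity of the best two-arm layout.
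\end{abstract}
\maketitle

\section{INTRODUCTION}

No experiment has yet shown whether gravity obeys quantum mechanics. One proposed test places two masses in spatial superposition and looks for entanglement produced by their attraction \cite{Bose,MV}. The signal is weak and grows as the masses approach. Electromagnetic forces grow faster, so Newton's law dominates only beyond some distance $d$, which a conducting plate can reduce \cite{Kamp,Schut}. The design problem is to obtain the most entanglement at given masses, duration and $d$.

Most work on this problem compares particular layouts. The parallel layout was proposed in Ref.~\cite{Nguyen}. Maleki optimized the dimensions of several Stern--Gerlach (SG) and Mach--Zehnder interferometers \cite{Maleki0,Maleki}. Among five two-arm families, the parallel ones gave the largest entangling phase, approaching $2gT$ in a time $T$, where
\begin{equation}
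g=\frac{Gm_1m_2}{\hbar d}.
\end{equation}
Devices with more arms or repeated splitting have been studied for specific arrangements \cite{Tilly,Braccini,Zampieri}.

The closest optimization over all strategies is that of Panwar and Chaturvedi \cite{PC}. They confined the masses to balls of radius $r_0$ with centers at least $(1+\sqrt5)r_0$ apart. They found the exact rate of Bell-pair production and showed that two positions per mass attain it. They noted that a third position helps when the balls nearly touch, and left the capacity there open. That regime, in which the superpositions are much wider than the gap, is where the large phases of Ref.~\cite{Maleki} arise. Related work asks how much noise makes gravity non-entangling \cite{KTM,TD,Fabiano,Li,Wang}.

Here we solve the wide-superposition problem. We first show that the best device of Ref.~\cite{Maleki} is essentially optimal among all two-arm trajectories, so that further progress requires more arms. We then find the exact optimum for one shield, for a stack of shields, and for unrestricted geometries in which the force below $d$ is not trusted. Table~\ref{tab:main} collects the results. All numerical values are evaluations of closed-form expressions or cited constants.

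\section{MULTI-ARM PHASE FORMALISM AND ENTANGLEMENT MEASURES}

\subsection{Configurations and Figures of Merit}

Lengths are in units of $d$ unless stated otherwise. A \emph{configuration} consists of finitely many arm positions $x_i\in\mathbb R^3$ for particle~1 and $y_j\in\mathbb R^3$ for particle~2. The interaction is
\begin{equation}
H=-\hbar gK,\qquad K=\sum_{ij}K_{ij}|ij\rangle\langle ij|,
\end{equation}
with $K_{ij}=1/|x_i-y_j|$ whenever $|x_i-y_j|\ge1$. A pair of arms with $|x_i-y_j|<1$ is \emph{close}. A configuration without close pairs is \emph{separated}, which is the constraint of Ref.~\cite{Maleki}. If close pairs occur, we treat their $K_{ij}$ as unknown real numbers and count only the entanglement guaranteed for all their values.

A \emph{protocol} starts from a separable state and holds a finite sequence of configurations for a total time $T$. In between, it may use local operations, finite-dimensional local memories and classical communication (LOCC). Continuous trajectories are limits of protocols, so our upper bounds on entanglement cover them.

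Our first measure is the logarithmic negativity
\begin{equation}
E=\ln\|\rho^{T_2}\|_1=\ln(1+2\mathcal N),
\end{equation}
where $T_2$ is the partial transpose and $\mathcal N$ is the negativity. It is additive and does not increase under LOCC \cite{VW}. For two balanced two-arm interferometers with entangling phase $\Delta\phi$, the concurrence is $2\mathcal N=|\sin(\Delta\phi/2)|$. The limiting phase $2gT$ therefore corresponds to $E\simeq gT$ at short times.

We say that a class of configurations has \emph{efficiency} $\eta$ if it has two properties.

(i) For every $T$, the supremum of the guaranteed $E$ over protocols is $\eta gT$.

(ii) Let each particle undergo local channels at the times of its own Poisson process of rate $\gamma$. If $\gamma<\eta g/2$, some protocol produces entanglement whatever the channels and close-pair values. If $\gamma=\eta g/2$, these can be chosen, for each configuration, so that every protocol ends in a separable state.

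Our second measure is the capacity $R$, the largest asymptotic number of Bell pairs per unit time. For a fixed Hamiltonian, $R$ equals the supremum of $\dot S/\ln2$ over pure states with local memories, where $S$ is the entanglement entropy in nats \cite{BHLS}. A bound on $\dot S$ valid throughout a class also bounds protocols that change configuration, since LOCC with recorded outcomes cannot raise the average of $S$.

\subsection{Upper Bounds from Factorization}

The next lemma uses the factorization norm of a matrix \cite{Pisier}. Its first part is a differential form of bounds for gates \cite{Campbell}. Its second part adapts the noisy classical channel of Refs.~\cite{KTM,TD}.

\begin{lemma}\label{lem:up}
Suppose that every configuration in a class satisfies, for some close-pair values,
\begin{equation}\label{eq:fact}
K_{ij}=\sum_\alpha a_{i\alpha}b_{j\alpha}+p_i+q_j,
\end{equation}
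with real $p_i,q_j$ and with $\sum_\alpha|a_{i\alpha}|^2\le c$ and $\sum_\alpha|b_{j\alpha}|^2\le c$. Then $E\le2cgT$, and suitable local noise of rate $cg$ keeps all protocols separable.
\end{lemma}

\begin{proof}
The terms $p_i,q_j$ generate local unitaries and can be dropped. Write $K=\sum_\alpha A_\alpha B_\alpha$, where $A_\alpha$ and $B_\alpha$ are the diagonal operators of particles 1 and 2 with entries $a_{i\alpha}$ and $b_{j\alpha}$. By appending terms in which one factor is zero, we may assume $\sum A_\alpha^\dagger A_\alpha=\sum B_\alpha^\dagger B_\alpha=c$. The operator $\sigma=\rho^{T_2}$ obeys
\begin{equation}
\dot\sigma=ig\sum_\alpha(A_\alpha\sigma B_\alpha-B_\alpha\sigma A_\alpha).
\end{equation}
Apply the Cauchy--Schwarz inequality to each rank-one term in the spectral decomposition of $\sigma$. This gives $\|\dot\sigma\|_1\le2cg\|\sigma\|_1$, hence $E\le2cgT$.

Now let the channels with Kraus operators $A_\alpha/\sqrt c$ and $B_\alpha/\sqrt c$ each act at rate $cg$. Then
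\begin{equation}\label{eq:noisy}
\frac{\dot\rho}{g}=i[K,\rho]+\sum_\alpha(A_\alpha\rho A_\alpha^\dagger+B_\alpha\rho B_\alpha^\dagger)-2c\rho .
\end{equation}
Consider the product operator $(1+\epsilon\xi A_\alpha)(1+i\epsilon\bar\xi B_\alpha)$. Conjugating $\rho$ by it and averaging over $\xi\in\{\pm1,\pm i\}$ gives
\begin{align*}
\rho+\epsilon^2\big[&\,iA_\alpha B_\alpha\rho-i\rho(A_\alpha B_\alpha)^\dagger\\
&+A_\alpha\rho A_\alpha^\dagger+B_\alpha\rho B_\alpha^\dagger\big]+O(\epsilon^4).
\end{align*}
Compose these maps over $\alpha$ with $\epsilon^2=g\,\delta t$ and multiply by $e^{-2cg\delta t}$. The result reproduces Eq.~\eqref{eq:noisy} to first order in $\delta t$. The evolution is thus a limit of products of maps that preserve separability.
\end{proof}

In particular, Eq.~\eqref{eq:fact} holds with $p=q=0$ if
\begin{equation}\label{eq:four}
K_{ij}=\int e^{ik\cdot(x_i-y_j)}d\mu(k)
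\end{equation}
for a signed measure $\mu$ of total variation $c$. Indeed, $K_{ij}$ is then an inner product of two vectors of norm $\sqrt c$ in $L^2(|\mu|)$, and only finitely many vectors occur.

\subsection{Lower Bounds from Witnesses}\label{sec:wit}

For a matrix $W$ of operator norm $\|W\|\le1$, set $|W\rangle=\sum W_{ij}|ij\rangle$. The partial transpose of $|W\rangle\langle W|$ has norm $\|W\|^2$, so
\begin{equation}\label{eq:wit}
\langle W|\rho|W\rangle\le\|\rho^{T_2}\|_1 .
\end{equation}
Let $|\psi(t)\rangle$ evolve from the product of uniform superpositions. Suppose that, for each small $t$, configurations in the class and witnesses vanishing on close pairs bring $\re\langle W|\psi(t)\rangle$ arbitrarily near a fixed function $1+\chi gt+O(t^2)$. Two conclusions follow.

First, run $r$ rounds of length $T/r$ and store each output in memory. Additivity and $r\to\infty$ show that the supremum of $E$ is at least $2\chi gT$. Second, with noise, the event that nothing strikes either particle gives $\rho\ge e^{-2\gamma t}|\psi\rangle\langle\psi|$. The left side of Eq.~\eqref{eq:wit} can then be made to exceed one at small $t$ if $\gamma<\chi g$. Thus a class has efficiency $2c$ whenever Lemma~\ref{lem:up} applies and $\chi$ can approach $c$.

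\begin{lemma}\label{lem:low}
Take a cell with $m$ arms per particle and a real matrix $w$ that vanishes on close pairs and has $\|w\|\le1$. If the class contains unions of arbitrarily many, arbitrarily distant copies of the cell, the conclusions above hold with
\begin{equation}
\chi=\frac1m\sum_{ij}w_{ij}K_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ copies. Let $P_n$ be the $n\times n$ projector with all entries $1/n$, and define
\begin{equation*}
W=\frac{n}{n+1}\Big[\Big(P_n-\frac In\Big)\otimes P_m+i(I-P_n)\otimes w\Big].
\end{equation*}
Without the term $I/n$, the bracket is a direct sum of contractions. That term has norm $1/n$, so $\|W\|\le1$. Within one copy $W$ is proportional to $w$, so it vanishes on close pairs. As the copies recede, the phases between them tend to zero and
\begin{equation*}
\re\langle W|\psi\rangle\to\frac{n-1}{n+1}\Big[1+\frac1m\sum_{ij}w_{ij}\sin(gtK_{ij})\Big].
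\end{equation*}
Now let $n\to\infty$.
\end{proof}

\section{TWO-ARM INTERFEROMETER GEOMETRIES}

With two arms each, the entangling phase accumulates at the rate $g\Delta$, where $\Delta=K_{11}+K_{22}-K_{12}-K_{21}$. For superpositions of size $s$, the linear and parallel layouts give
\begin{equation}
F_{\rm lin}=\frac{2s^2}{(1+s)(1+2s)},\quad
F_{\rm par}=2-\frac{2}{\sqrt{1+s^2}} .
\end{equation}

\begin{theorem}\label{thm:two}
Every separated configuration with $|x_1-x_2|\le s$ and $|y_1-y_2|\le s$ has $|\Delta|\le\max\{F_{\rm lin},F_{\rm par}\}$.
\end{theorem}

\begin{proof}
Let $r_{ij}=|x_i-y_j|$. Relabel the arms so that $\Delta\ge0$ and $a=r_{11}\le b=r_{22}$. Ptolemy's inequality gives $r_{12}r_{21}\le ab+s^2$. By the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:ptol}
\Delta\le\frac1a+\frac1b-\frac{2}{\sqrt{ab+s^2}},
\end{equation}
and the triangle inequality gives $b\le a+2s$. The $b$-derivative of the right side has the sign of $a^2b-(a+s^2/b)^3$, which increases with $b$. The maximum is therefore at $b=a$ or $b=a+2s$. The two values are $2/a-2/\sqrt{a^2+s^2}$ and $2s^2/[a(a+s)(a+2s)]$. Both decrease with $a$, and $a\ge1$.
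\end{proof}

The linear layout is the better one exactly when $s<s_*$, where $s_*\approx0.316$ solves $s^2+3s=\sqrt{1+s^2}$.

The theorem also controls all closed trajectories. Let the arms have speed at most $v$, and put $L=vT/d$ and $\kappa=Gm_1m_2/(\hbar v)$. The superposition size at time $t$ is at most $2v\min(t,T-t)/d$. Integrating Theorem~\ref{thm:two} gives
\begin{equation}\label{eq:traj}
|\Delta\phi|/\kappa\le2L-2\sinh^{-1}L+0.0017 ,
\end{equation}
where the last number bounds $\int_0^{s_*}(F_{\rm lin}-F_{\rm par})\,ds$. The parallel SG device of Ref.~\cite{Maleki} attains the first two terms, which equal $189.4$ at $L=100$. No other two-arm trajectory can improve on it appreciably.

Memories do not lift the ceiling either. Up to local terms, $K=(\Delta/4)\,\sigma_z\otimes\sigma_z$. Setting $K_{ij}=0$ on any close pairs gives $|\Delta|\le2$. Lemma~\ref{lem:up} applies with $c=1/2$, and Theorem~\ref{thm:N} below shows that $\eta=1$ exactly. The capacity of $\hbar\,\sigma_z\otimes\sigma_z$ is $1.9123$ \cite{Dur,Childs}, so two arms have $R=0.9561g$.

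\section{PARALLEL MULTI-ARM GEOMETRIES}

Call a configuration \emph{shielded} if a slab of unit width has all arms of particle~1 on one side and all arms of particle~2 on the other.

\subsection{Star Configuration}

Take two parallel planes a distance $d$ apart, with starting points opposite each other. In each plane, $N$ arms leave at speed $v$ in the directions $2\pi j/N$, reverse at time $T/2$ and recombine. The case $N=2$ is the optimal parallel SG device. Two arms whose labels differ by $n$ are at distance $[d^2+(2vt\zeta_n)^2]^{1/2}$ on the way out, with $\zeta_n=\sin(\pi n/N)$. Their total phase is
\begin{equation}
\Phi_0=\kappa L,\qquad \Phi_n=\frac{\kappa}{\zeta_n}\sinh^{-1}(\zeta_nL),
\end{equation}
for $0<n<N$. The amplitude matrix is circulant, so a discrete Fourier transform gives its singular values:
\begin{equation}\label{eq:star}
1+2\mathcal N=\Bigg[\frac1N\sum_{p=0}^{N-1}\Bigg|\sum_{n=0}^{N-1}e^{i\Phi_n+2\pi inp/N}\Bigg|\Bigg]^2 .
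\end{equation}
Table~\ref{tab:star} evaluates this at the parameters of Ref.~\cite{Maleki}. Six arms double the negativity at the same mass, speed, duration and diameter. The result exceeds the value $1/2$ of a Bell pair.

\begin{table}[t]
\caption{The star configuration, Eq.~\eqref{eq:star}, for $m_1=m_2=10^{-14}$~kg, $d=100~\mu$m, $v=1$~cm/s and $T=1$~s. Here $\kappa=6.329\times10^{-3}$ and $L=100$.}
\label{tab:star}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Arms $N$ & 2 & 3 & 4 & 6\\ \hline
$\mathcal N$ & 0.282 & 0.414 & 0.487 & 0.565\\
$E$ & 0.447 & 0.603 & 0.680 & 0.756
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Optimal Negativity across a Shield}

\begin{theorem}\label{thm:N}
Shielded configurations with at most $N$ arms per particle have efficiency $\eta=2(1-1/N)$. With no limit on $N$, $\eta=2$.
\end{theorem}

\begin{proof}
We use reflection positivity of the Coulomb kernel \cite{FL}, as in Ref.~\cite{PC}. For $z\ne0$,
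\begin{equation}\label{eq:plane}
\frac{1}{\sqrt{|x_\perp|^2+z^2}}=\int\frac{d^2q}{2\pi|q|}\,e^{iq\cdot x_\perp-|q||z|}.
\end{equation}
To an arm at transverse position $x_\perp$ and distance $z\ge1/2$ from the midplane, assign the function $e^{iq\cdot x_\perp-|q|z}$ in $L^2(d^2q/2\pi|q|)$. Call these vectors $a_i$ and $b_j$ for the two particles. By Eq.~\eqref{eq:plane}, $K_{ij}=\langle a_i,b_j\rangle$, and all inner products among the vectors lie in $(0,1]$. Hence Eq.~\eqref{eq:fact} holds with $c=1$ and $p=q=0$.

For $N$ arms, consider the smallest ball containing the $a_i$. Its center is a convex combination $o=\sum\pi_ia_i$ of those $a_i$ that lie on its boundary. Its squared radius is
\begin{equation*}
\sum_i\pi_i\|a_i\|^2-\|o\|^2\le\sum_i\pi_i(1-\pi_i)\|a_i\|^2\le1-\frac1N .
\end{equation*}
The same holds for the $b_j$. Subtracting the two centers changes $K$ only by local terms, so Lemma~\ref{lem:up} applies with $c=1-1/N$.

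Conversely, let the arms face each other in $N$ pairs at unit distance, and move the pairs far apart. Then $K_{ij}\to\delta_{ij}$. The unitary witness $W=P_N+i(I-P_N)$ gives
\begin{equation}\label{eq:Nwit}
\re\langle W|\psi\rangle\to1+(1-1/N)\,gt+O(t^2),
\end{equation}
and Sec.~\ref{sec:wit} completes the proof.
\end{proof}

\subsection{Optimal Bell-Pair Rate across a Shield}

The general inequality of Ref.~\cite{PC} gives $R\le1.9123g$ across a shield, twice the two-arm value. The exact answer is smaller, because $K$ is also a positive operator. Define
\begin{equation}\label{eq:cstar}
c_*=\max_{\ell>0}\frac{\ell}{1+\cosh(\ell/2)}=0.89548\ldots .
\end{equation}
The maximum is at $\ell=2x_0$, where $x_0\tanh(x_0/2)=1$ and $1.54<x_0<1.55$. Put $Y=\sinh x_0$ and $\theta=\pi/(2x_0)$. Then
\begin{equation}\label{eq:rel}
Yx_0=\cosh x_0+1,\quad \frac{Y}{x_0}=\cosh x_0-1,\quad c_*=\frac2Y .
\end{equation}

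\begin{lemma}\label{lem:scalar}
For all real $\ell$, $|c_*e^{i\theta\ell/2}-i\ell|\le c_*\cosh(\ell/2)$.
\end{lemma}

\begin{proof}
With $\ell=2x$, the squared right side minus the squared left side is $4x^2Q/Y$, where
\begin{equation*}
Q=\frac{\sinh^2x}{Yx^2}+\frac{2\sin\theta x}{x}-Y .
\end{equation*}
By Eq.~\eqref{eq:rel}, $Q$ and its derivative vanish at $x_0$. It therefore suffices to show that $Q$ is convex in $u=x^2\ge0$. The series $\sinh^2x/x^2=1+u/3+2u^2/45+\cdots$ has positive coefficients, so the first term has second derivative at least $4/(45Y)$. Poisson's integral for spherical Bessel functions gives
\begin{equation*}
\frac{d^2}{du^2}\frac{2\sin\theta x}{x}=\frac{\theta^5}{16}\int_0^1(1-\tau^2)^2\cos(\theta x\tau)\,d\tau\ge-\frac{\theta^5}{30}.
\end{equation*}
Since $Y<2.25$ and $\theta<1.02$, we have $Y\theta^5<8/3$. The two lower bounds therefore have a positive sum.
\end{proof}

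\begin{theorem}\label{thm:cap}
If $K_{ij}\ge0$ and Eq.~\eqref{eq:fact} holds with $p=q=0$, then $\dot S\le c_*cg$ for every pure state with local memories. The capacity of shielded configurations is
\begin{equation}\label{eq:cap}
R=\frac{c_*}{\ln2}\,g=1.2919\ldots g .
\end{equation}
\end{theorem}

\begin{proof}
Take a Schmidt decomposition $\sum_j\sqrt{\lambda_j}|u_j\rangle|v_j\rangle$ with $\lambda_j>0$. Set $M_{jk}=\langle u_jv_j|K|u_kv_k\rangle$ and $\ell_{jk}=\ln(\lambda_j/\lambda_k)$. The standard formula for the entropy rate \cite{Dur} reads
\begin{equation}\label{eq:Sdot}
\dot S=g\sum_{jk}\sqrt{\lambda_j\lambda_k}\;\ell_{jk}\im M_{jk}.
\end{equation}
As in Ref.~\cite{PC}, the Cauchy--Schwarz and Bessel inequalities give
\begin{equation*}
\sum_k|M_{jk}|\le\sum_{k,\alpha}|\langle u_j|A_\alpha|u_k\rangle|\,|\langle v_j|B_\alpha|v_k\rangle|\le c .
\end{equation*}
Since $K\ge0$, the matrix $M$ is positive semidefinite. Its quadratic form on the vector with entries $\lambda_k^{(1-i\theta)/2}$ is
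\begin{equation*}
\sum_{jk}\sqrt{\lambda_j\lambda_k}\,e^{i\theta\ell_{jk}/2}M_{jk}\ge0 .
\end{equation*}
Add $c_*g$ times this sum to Eq.~\eqref{eq:Sdot} and use Lemma~\ref{lem:scalar}:
\begin{align*}
\dot S/g&\le\sum_{jk}\sqrt{\lambda_j\lambda_k}\,\re\big[(c_*e^{i\theta\ell_{jk}/2}-i\ell_{jk})M_{jk}\big]\\
&\le c_*\sum_{jk}\frac{\lambda_j+\lambda_k}{2}\,|M_{jk}|\le c_*c .
\end{align*}
Across a shield $c=1$, which gives the upper bound in Eq.~\eqref{eq:cap}.

For the lower bound, take $N=n_1+n_2$ distant facing pairs, so that $K_{ij}\to\delta_{ij}$. Let $|f_k\rangle=N^{-1/2}\sum_je^{2\pi ijk/N}|j\rangle$ and consider the normalized state
\begin{equation*}
|\psi\rangle\propto\sum_{k=1}^{n_1}|f_k\rangle|f_{-k}\rangle+ie^{-\ell/2}\sum_{k=n_1+1}^{N}|f_k\rangle|f_{-k}\rangle .
\end{equation*}
In the limit, every element $\langle f_jf_{-j}|K|f_kf_{-k}\rangle$ equals $1/N$. With $r=n_2/n_1$, Eq.~\eqref{eq:Sdot} becomes
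\begin{equation}
\frac{\dot S}{g}=\frac{2r\ell}{(1+r)(e^{\ell/2}+re^{-\ell/2})}.
\end{equation}
At $e^{\ell/2}=r$ this is the function maximized in Eq.~\eqref{eq:cstar}. Rational $r$ can approach $e^{x_0}$, which proves Eq.~\eqref{eq:cap}.
\end{proof}

Six arms, with $n_1=1$ and $n_2=5$, already give $R\ge\frac59g\log_25\approx1.290g$. This is within $0.2\%$ of the optimum and $35\%$ above every two-arm strategy.

The theorem also applies to two balls of radius $r_0$ with unit gap. They lie on opposite sides of a slab, so the upper bound holds. For $r_0\gg1$, place $N$ mirror pairs on the facing surfaces with spacing $s$, where $1\ll s\ll\sqrt{r_0}$. Then $K_{ij}\to\delta_{ij}$. Hence $R/g\to c_*/\ln2$ as $r_0\to\infty$, which is the leading behavior in the regime left open in Ref.~\cite{PC}.

\section{INTERLEAVED GEOMETRIES}

Without a single separating plane, each arm can have several neighbors at the minimum distance. We use the Fourier series
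\begin{equation}
\sgn\cos k=\sum_{n\ \rm odd}\omega_ne^{ink},\qquad\omega_n=\frac{2\sin(\pi n/2)}{\pi n},
\end{equation}
where $n$ takes both signs. Convolution with $\omega_n$ is unitary on $\ell^2(\mathbb Z)$, so all its submatrices are contractions.

\subsection{Layered Configuration}

Call a configuration \emph{layered} if the $z$ coordinates of $x_i$ and $y_j$ differ by at least one for every $i$ and $j$. A stack of parallel shields can then separate the particles.

\begin{theorem}\label{thm:layer}
Layered configurations have efficiency $\eta=8G_{\rm C}/\pi=2.332\ldots$, where $G_{\rm C}$ is Catalan's constant.
\end{theorem}

\begin{proof}
We use the classical best band-limited approximation to the Poisson kernel (see Ref.~\cite{CV}). Let
\begin{equation*}
D_q(k)=\frac{q\cos k}{\pi(q^2+k^2)\cosh q}.
\end{equation*}
For $|z|\ge1$,
\begin{equation*}
\int D_q(k)e^{ikz}dk=\frac{e^{-q|z+1|}+e^{-q|z-1|}}{2\cosh q}=e^{-q|z|}.
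\end{equation*}
Since $D_q$ has the sign of $\cos k$, this identity also gives $\int|D_q|\,dk=\sum_n\omega_ne^{-q|n|}$. Inserting it into Eq.~\eqref{eq:plane} yields a representation of the form \eqref{eq:four} with
\begin{equation*}
c=\int_0^\infty dq\sum_n\omega_ne^{-q|n|}=\sum_n\frac{\omega_n}{|n|}=\frac{4G_{\rm C}}{\pi}.
\end{equation*}
Conversely, place the arms on the $z$ axis at $x_i=2i$ and $y_j=2j+1$, for $1\le i,j\le m$, and take $w_{ij}=\omega_{2(j-i)+1}$. By dominated convergence, $\chi\to\sum\omega_n/|n|=c$ as $m\to\infty$. Apply Lemma~\ref{lem:low} to transverse copies.
\end{proof}

\subsection{Body-Centered Configuration}

Put the arms of particle~1 at the corners of a cubic lattice of spacing $2/\sqrt3$, and those of particle~2 at the cube centers. The displacements are $\mathbf n/\sqrt3$ with all three components of $\mathbf n$ odd, so the configuration is separated. Take $w=\omega_{n_1}\omega_{n_2}\omega_{n_3}$, a tensor product of contractions. For large cubic cells, Lemma~\ref{lem:low} gives
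\begin{equation}\label{eq:bcc}
2\chi\to2\sqrt3\sum_{\mathbf n}\frac{\omega_{n_1}\omega_{n_2}\omega_{n_3}}{|\mathbf n|}=4\sqrt{\frac3\pi}\int_0^\infty\vartheta(z)^3dz,
\end{equation}
where $\vartheta(z)=\sum_n\omega_ne^{-n^2z^2}$. The lattice sum converges absolutely because $|\mathbf n|\ge|n_1n_2n_3|^{1/3}$.

The function $\vartheta$ is the mean of $\sgn\cos X$ for a centered Gaussian $X$ of variance $2z^2$. Hence $\vartheta\ge1-2\erfc(\pi/4z)$. Its alternating series also gives $\vartheta\ge(4/\pi)(e^{-z^2}-e^{-9z^2}/3)$. Use the first bound below $z=1/2$ and the second above, together with $(1-\epsilon)^3\ge1-3\epsilon$:
\begin{align*}
\int_0^{1/2}\!\vartheta^3&\ge\frac12-3\erfc\frac\pi2+\frac{3\sqrt\pi}{2}E_1\Big(\frac{\pi^2}{4}\Big)>0.490,\\
\int_{1/2}^\infty\vartheta^3&\ge\frac{32}{\pi^{5/2}}\bigg[\frac{\erfc\frac{\sqrt3}{2}}{\sqrt3}-\frac{\erfc\frac{\sqrt{11}}{2}}{\sqrt{11}}\bigg]>0.222 .
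\end{align*}
Here $E_1$ is the exponential integral. The limit in Eq.~\eqref{eq:bcc} therefore exceeds $2.78$.

\subsection{Optimal Three-Dimensional Geometry}

The H\"ormander--Bernhardsson constant $\mathscr C$ is defined by $1/\mathscr C=\min\int_{\mathbb R}|\varphi|$. The minimum is over entire functions of exponential type at most $\pi$ with $\varphi(0)=1$. It is attained by a real even function, and
\begin{equation*}
0.5409288219\le\mathscr C\le0.5409288220
\end{equation*}
\cite{HB,BORS}. After rescaling,
\begin{equation}\label{eq:HB}
\frac1{\mathscr C}=\min_h\frac1\pi\int_{\mathbb R}|h(k)|\,dk ,
\end{equation}
over $h$ of type at most one with $h(0)=1$. The same extremal function enters the related problem of extending the multiplier $|k|^{-2}$ into a ball \cite{Solyanik}.

\begin{theorem}\label{thm:HB}
The class of all configurations has efficiency $\eta=2/\mathscr C=3.697\ldots$. In particular, every protocol with separated configurations obeys $E\le2gT/\mathscr C$.
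\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $h$ be the minimizer in Eq.~\eqref{eq:HB}. With $r=|x|$, define
\begin{equation}\label{eq:f}
f(x)=\int\frac{h(|k|)}{2\pi^2|k|^2}\,e^{ik\cdot x}d^3k=\frac{1}{\pi r}\int_{\mathbb R}h(k)\frac{\sin kr}{k}\,dk .
\end{equation}
By the Paley--Wiener theorem, the Fourier transform of $h$ is supported in $[-1,1]$. For $r\ge1$ the last integral is therefore $\pi h(0)$, and $f=1/r$. Choose $K_{ij}=f(x_i-y_j)$ on close pairs. Then Eq.~\eqref{eq:four} holds with $c=1/\mathscr C$, and Lemma~\ref{lem:up} applies.

\emph{Duality.} Let $\chi_*$ be the supremum of $\int u(x)|x|^{-1}d^3x$ over real, radial, smooth $u$ with compact support in $|x|>1$ and $\sup|\hat u|\le1$. Equation~\eqref{eq:f} shows that $\chi_*\le1/\mathscr C$. We claim equality.

Regard $\hat u$ as a continuous function on $[0,\infty)$ vanishing at infinity. By the Hahn--Banach and Riesz theorems, there is a signed measure $\nu$ of total variation $\chi_*$ with $\int u/|x|=\int\hat u\,d\nu$ for every such $u$. Since $\hat u(k)=\int u(x)\sin(kr)/(kr)\,d^3x$, this means
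\begin{equation*}
F(r)\equiv\int_0^\infty\frac{\sin kr}{k}\,d\nu(k)=1\qquad(r\ge1).
\end{equation*}
The continuous function $F'(r)=\int\cos kr\,d\nu(k)$ thus vanishes for $|r|\ge1$. Fourier inversion gives $d\nu=(2/\pi)\tilde h(k)\,dk$, where
\begin{equation*}
\tilde h(k)=\int_0^1F'(r)\cos kr\,dr .
\end{equation*}
This function is even and entire of type at most one, and $\tilde h(0)=F(1)=1$. By Eq.~\eqref{eq:HB}, $\chi_*=\pi^{-1}\int_{\mathbb R}|\tilde h|\ge1/\mathscr C$.

\emph{Construction.} Fix a nearly optimal $u$. Put the arms of particle~1 on $\delta\mathbb Z^3$ and those of particle~2 at the cube centers. Set $w_{ij}=\delta^3u(x_i-y_j)$, which vanishes on close pairs. On the infinite lattices $w$ is a convolution. By Poisson summation its norm is at most
\begin{equation*}
\sup_k\sum_{\mathbf n\in\mathbb Z^3}|\hat u(k+2\pi\mathbf n/\delta)|\le1+o(1)\qquad(\delta\to0),
\end{equation*}
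because $\hat u$ decreases rapidly. Restricting to a finite cube does not increase the norm. As the cube grows, $m^{-1}\sum w_{ij}K_{ij}$ tends to a Riemann sum for $\int u/|x|$. Dividing $w$ by $1+o(1)$, we obtain cells with $\chi$ arbitrarily near $1/\mathscr C$. Lemma~\ref{lem:low} completes the proof.
\end{proof}

The optimal construction contains close pairs. With $n$ copies of the cell their total probability is at most $1/n$. The witness is exactly independent of their interaction, however strong it is.

\section{UNIFIED COMPARISON OF ENTANGLING RATES}

\begin{table}[t]
\caption{Optimal rates in units of $g$. A single entry is exact up to rounding, and a range gives proved bounds. The last row permits close pairs with unknown interaction. The upper bounds on $R$ in the layered and separated rows follow from Theorem~\ref{thm:cap} with $c=4G_{\rm C}/\pi$ and $c=1/\mathscr C$.}
\label{tab:main}
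\begin{ruledtabular}
\begin{tabular}{lccc}
Class & $E/T$ & Noise threshold & $R$\\ \hline
Two arms & 1 & 1/2 & 0.956\\
Shielded, six arms & 5/3 & 5/6 & 1.289--1.292\\
Shielded & 2 & 1 & 1.292\\
Layered & 2.332 & 1.166 & 1.29--1.51\\
Separated & 2.78--3.70 & 1.39--1.85 & 1.29--2.39\\
Unrestricted & 3.697 & 1.849 &
\end{tabular}
\end{ruledtabular}
\end{table}

The first row of Table~\ref{tab:main} is the limit approached by the best devices of Ref.~\cite{Maleki}. The next four rows obey the same distance constraint and exceed that limit.

For the masses and distance of Table~\ref{tab:star}, $g=0.633~{\rm s}^{-1}$. Additional arms raise the capacity across a shield from $0.605$ to $0.818$ Bell pairs per second. The tolerable scattering rate per particle rises from $0.32~{\rm s}^{-1}$ with two arms to $0.63~{\rm s}^{-1}$ across one shield. In the unrestricted class it is $1.17~{\rm s}^{-1}$.

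\section{TOLERANCES AND OBSERVABILITY}

The parallel multi-arm design needs no fine tuning. Suppose that the distant facing pairs have unequal separations $r_j\ge1$, so that $K_{ij}\to\delta_{ij}/r_j$. The same witness gives Eq.~\eqref{eq:Nwit} with $g$ replaced by $gN^{-1}\sum_jr_j^{-1}$. Separations up to $5\%$ too large therefore cost less than $5\%$ of the rate.

The noise thresholds are worst-case statements. Below threshold, a witness detects entanglement without any model of the scattering. Above it, particular kinds of noise may still be overcome \cite{Wang}. The gain concerns negativity, capacity and noise tolerance, and we claim no reduction in the number of runs. The vector $|W\rangle$ has squared norm of the order of the number of arms, so the event it tests becomes rare in large arrays.

Theorem~\ref{thm:HB} also constrains non-entangling models of gravity. For the potential in Eq.~\eqref{eq:f}, the noise of Lemma~\ref{lem:up} consists of independent momentum kicks with rate density $g|h(|k|)|/(2\pi^2|k|^2)$. Their total rate is $g/\mathscr C=1.849g$ per particle. No smaller rate of independent local events can make a potential that is Newtonian beyond $d$ non-entangling. For comparison, Onsager's smearing of each mass over a sphere of diameter $d$ \cite{Onsager} corresponds to $h=4\sin^2(k/2)/k^2$ and the rate $2g$.

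\section{DISCUSSION AND CONCLUSIONS}

We have replaced the comparison of selected layouts by an optimization over all of them. Among two-arm devices, the linear or the parallel layout is optimal at every superposition size. The resulting ceiling is set by the number of arms. Across one shield, more arms multiply the optimal negativity rate and noise threshold by exactly two, and the Bell-pair capacity by $1.351$. Interleaving raises the first factor further, up to the limit $2/\mathscr C$.

Three limitations remain. For strictly separated three-dimensional arrays, we have located the optimum only between $2.78$ and $3.70$. We have not determined the Bell-pair capacity of interleaved geometries, or of two balls at a general finite gap. Finally, the optimal values are suprema that assume ideal local control, fast transport and arrays much wider than $d$. The star configuration needs only one splitting and one recombination at finite speed, and it shows a substantial gain already with three arms.

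\end{document}
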